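# Chaos in large-spin chains needs a number of excitations proportional to the spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ excitations above the polarized state of a random-field XXZ chain of $L$ spins $s$, with arbitrary additional magnetization-conserving terms normalized to have an analytic classical limit. We prove that, at every fixed $L\ge3$, quantum chaos is absent until $N$ reaches a finite fraction of $s$. In this range the levels do not repel, and most eigenstates carry sharp occupation numbers. When $N$ is also large, the spacing ratios of a typical sample follow the Poisson law, up to an error that vanishes as a power of $1/L$. The theorem covers the terms that were proposed to restore chaos with three excitations, so that restoration does not survive the large-spin limit.

## I. Introduction

Random-matrix level statistics are expected when the classical motion is chaotic [1], and Poisson statistics when it is integrable [2]. In spin-1/2 chains, random-matrix behavior is seen with three or four excitations [3]. Lebel, Santos and Bar Lev [4] asked how this number changes with the spin. For $s\le4$ they found numerically that a larger spin weakens quantum chaos, although the classical chain has a positive Lyapunov exponent. Their preprint attributed this to slow clusters of excitations. They also reported that additional terms restore level repulsion and ergodic eigenstates at $N=3$.

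Here we show that the number of excitations needed grows at least linearly in $s$, with or without those terms. Since $N\le2sL$, this order is the largest possible. The control parameter is $N/s$, which is the mean-field coupling of the Holstein–Primakoff bosons [5]. Its analogue is known numerically to govern chaos in Bose–Hubbard chains [6]. The difficulty is that at small fixed $N/s$ the interaction exceeds the level spacing by a factor of order $N^{L-1}$, so ordinary perturbation theory fails.

This is the regime of the conjectures of Percival and of Berry and Robnik [7]. Quasimodes on Kolmogorov–Arnold–Moser (KAM) tori are well established [8,9]. They have been used to prove concentration of Bloch functions near tori [10], and failure of quantum ergodicity and scarring [11]. We borrow from Ref. [11] the idea of separating quasi-energies by varying a parameter. Poisson correlations of low order are known for some integrable families [12], and Marklof showed that the statistics of a random linear form become Poissonian as the number of variables grows [13]. We know of no earlier derivation of the spacing law for the full spectrum of a KAM system.

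We obtain that law for long chains from the pair correlation alone. A tiny change of the $L$ fields displaces neighboring levels almost independently, and independent displacements produce a Poisson process, as Doob and Dobrushin showed [14].

## II. The model

The Hamiltonian is

$$
H=\sum_{k=1}^{L-1}\frac{J_{xy}(S_x^kS_x^{k+1}+S_y^kS_y^{k+1})+J_zS_z^kS_z^{k+1}}{s(s+1)}+\sum_{k=1}^L\frac{h_kS_z^k}{\sqrt{s(s+1)}}+V, \tag{1}
$$

where $J_{xy}\ne0$ and the $h_k$ are independent and uniform in $[-W,W]$, with $W>0$. To specify $V$, set

$$
\mathcal S_\pm^k=\frac{S_\pm^k}{\sqrt{s(s+1)}},\qquad Z^k=\frac{S_z^k+s}{\sqrt{s(s+1)}} .
$$

A monomial of order $m$ is a product of $j$ factors $\mathcal S_+$, then $m-j$ factors $Z$, then $j$ factors $\mathcal S_-$, on arbitrary sites. Up to a function of the total magnetization, we take

$$
V=\sum_{m\ge2}(V_m+V_m^\dagger). \tag{2}
$$

Here $V_m$ is a combination of monomials of order $m$ whose absolute coefficients sum to at most $B^m$. The coefficients may depend on $s$ but not on $h$. All three Hamiltonians of Ref. [4] have this form (Sec. VI).

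We work in the sector of magnetization $-sL+N$ with $N\le s$. Its dimension is $D=\binom{N+d}{d}$, where $d=L-1$. The eigenstates $|\alpha\rangle$ are ordered by energy.

Let $\mathcal P(x)$ be the expected fraction of spacings that are at most $x$ times the mean spacing. Random-matrix level repulsion gives $\mathcal P(x)=O(x^2)$. Let $r_\alpha$ be the ratio of the smaller to the larger spacing adjacent to level $\alpha$ (zero if both vanish), and let $\langle\cdot\rangle$ denote the average over the spectrum of one sample. For Poisson levels, $\langle f(r)\rangle$ equals

$$
f_{\rm P}=\int_0^1\frac{2f(r)}{(1+r)^2}\,dr ,
$$

so that $\langle r\rangle=2\ln2-1\approx0.39$ [15]. Finally, $\hat n_a$ denotes the occupation of the one-magnon mode $a$, defined below.

**Theorem.** *Fix $L\ge3$, $J_{xy}$, $J_z$, $W$ and $B$. The positive constants $\varepsilon_0,N_0,c$ below do not depend on $s$, $N$ or $V$.*

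*(a) Eigenstates. For every $\delta>0$ and all positive integers $q,M$, there are $\varepsilon_0,N_0$ with the following property. If $1\le N\le\varepsilon_0s$, a set of eigenstates of expected size at least $(1-\delta)D$ carries distinct integer labels $n(\alpha)$ with*

$$
\|(\hat n_a-n_a(\alpha))|\alpha\rangle\|\le\delta N\quad\text{for all }a .
$$

*If also $N\ge N_0$, these states obey $|\langle\alpha|S_z^k|\alpha+j\rangle|\le N^{-M}$ for all $k$ and $1\le j\le q$.*

*(b) No level repulsion. Let $2W>|J_z|$. There are $\varepsilon_0,c$ such that, for each $x\in(0,1]$ and all sufficiently large $s$,*

$$
\mathcal P(x)\ge cx\qquad\text{whenever }2\le N\le\varepsilon_0s .
$$

*(c) Poisson statistics. For every continuous $f:[0,1]\to[0,1]$ there are $\varepsilon_0,N_0$ such that*

$$
\mathbb E\big(\langle f(r)\rangle-f_{\rm P}\big)^2\le C_0L^{-1/7}\qquad\text{whenever }N_0\le N\le\varepsilon_0s ,
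$$

*where $C_0$ is an absolute constant.*

The eigenstate thermalization hypothesis would make the matrix elements in (a) scale as a fixed power of $N$. The condition in (b) holds for the values $W=0.5$, $J_z=0.55$ of Ref. [4], and is needed only for bounded $N$.

### Boson form

Write $S_z=a^\dagger a-s$ and $S_+=a^\dagger\sqrt{2s-a^\dagger a}$, and put $b_k=a_k/\sqrt N$ and $\varepsilon=N/s$. Up to a constant, $(s+1)H/N$ equals

$$
K=K_1+\sum_{m\ge2}\varepsilon^{m-1}K_m,\qquad K_1=\sum_{k,l}T_{kl}b_k^\dagger b_l . \tag{3}
$$

The matrix $T$ is tridiagonal with hopping $J_{xy}$. Its diagonal is $h_k'-2J_z$ in the bulk and $h_k'-J_z$ at the ends, where $h'=\sqrt{1+1/s}\,h$. With probability $1-O(1/s)$, $h'$ lies in $[-W,W]^L$, and it is then uniform there. As $s\ge1/\varepsilon$ is large, we condition on this event and drop the prime.

Each $K_m$ is a Hermitian combination of words with $m$ creation and $m$ annihilation operators, whose absolute coefficients sum to at most $C^m$. Indeed, a monomial of order $m$ acquires a factor at most $2^{m+1}\varepsilon^{m-1}$, and expanding its square roots gives coefficients summing to at most $4^m$ at each further power of $\varepsilon$. Read from the right, no word raises the particle number above $N$, so each has norm at most one. Hence

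$$
\|K-K_1\|\le C\varepsilon . \tag{4}
$$

The matrix $T$ has simple eigenvalues $\lambda_0<\dots<\lambda_d$ and real eigenvectors $\varphi_a$, all analytic in $h\in\mathbb R^L$. These are the one-magnon modes. Put $\omega_a=\lambda_a-\lambda_0$ for $1\le a\le d$, and subtract $\lambda_0$ from $K$ and $K_1$. The eigenvalues of $K_1$ are then $\omega\cdot I_n$, where $n\in\mathbb Z^d$ and

$$
I_n=n/N\in\Delta=\Big\{I\in\mathbb R^d:\ I_a\ge0,\ \ I_0:=1-\sum_{a\ge1}I_a\ge0\Big\}.
$$

The Jacobian of $h\mapsto(\lambda_0,\omega)$ is $\det[\varphi_a(k)^2]$. It is analytic and tends to $\pm1$ for widely separated fields, so it is nonzero almost everywhere. All but an arbitrarily small part of the disorder space therefore splits into finitely many *charts*, each mapped diffeomorphically onto a small closed box $[\lambda,\lambda']\times Q$.

A common shift of the fields changes only $\lambda_0$. On a chart, $K$ is thus an analytic function of $\omega\in Q$ alone. We take the boxes so small that the density of $\omega$ is within a factor two of uniform. It then suffices to prove the theorem on one chart, with $\omega$ uniform in $Q$. Constants may depend on the chart unless called absolute.

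## III. Classical tori

Replace the annihilation operator of mode $a$ by $\sqrt{NI_a}\,e^{-i\theta_a}$, with $\theta_0=0$. This turns $K$ into a real classical Hamiltonian

$$
p_0(\theta,I,\omega)=\omega\cdot I+O(\varepsilon).
$$

The estimate holds in a fixed complex neighborhood of $\mathbb T^d\times\Delta_\eta\times Q$, where $\Delta_\eta=\{I:I_0,\dots,I_d\ge\eta\}$. Write $\zeta=(I,\omega)$, and let $\mathcal U$ be the interior of $\Delta_\eta\times Q$.

**Lemma 1.** *Given $\delta>0$, there are $\eta,\kappa>0$ with the following property. For small $\varepsilon$ there are smooth real functions $u(\theta,\zeta)$ and $F_0(\zeta)$, $\zeta\in\mathcal U$, such that $u$, $F_0-\omega\cdot I$ and each of their derivatives are $O(\sqrt\varepsilon)$. There is also a set $\mathcal C\subset\mathcal U$ of measure at least $(1-\delta)|\Delta\times Q|$, at distance at least $\kappa/2$ from $\partial\mathcal U$, on which*

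$$
p_0(\theta,I+\nabla_\theta u,\omega)=F_0,\qquad |k\cdot\Omega|\ge\kappa|k|_1^{-2d}\quad(0\ne k\in\mathbb Z^d), \tag{5}
$$

*where $\Omega=\nabla_IF_0$.*

*Proof.* We use the following case of Popov's KAM theorem [9, Corollary 1.2]. Let $H^0(\zeta)$ be a nondegenerate quadratic form on a bounded domain $\mathcal U\subset\mathbb R^{2d}$, and fix a small $\kappa$. For a sufficiently small real analytic perturbation $\mathcal H(\Theta,\zeta)=H^0+O(\varepsilon)$, there are smooth functions $\phi(\Theta,\zeta)$ and $F_0(\zeta)$ and a frequency diffeomorphism $\mathcal U\to\nabla H^0(\mathcal U)$. They differ from $0$, $H^0$ and $\nabla H^0$ by $O(\sqrt\varepsilon)$ in every $C^r$ norm. Consider the $\zeta$ whose frequency is Diophantine, with constant $\kappa$ and exponent $2d$, and lies at least $\kappa$ from the boundary. For almost every such $\zeta$, the graph of $\zeta+\nabla_\Theta\phi$ is an invariant torus of energy $F_0$. The flow on it is conjugate to the linear flow with that frequency, which equals $\nabla F_0$.

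Regard the parameters $\omega$ as further actions, with angles $\theta'$ on which $p_0$ does not depend. The form $H^0=\omega\cdot I$ is nondegenerate, so the theorem applies. The excluded $\zeta$ have measure $O(\eta+\kappa)$.

The actions $\omega$ are conserved and orbits are dense on each torus. Hence $\nabla_{\theta'}\phi$ is constant on the torus, and it vanishes by periodicity. Thus $u=\phi|_{\theta'=0}$ satisfies (5). ∎

Removing a null set, we may assume that every point of $\mathcal C$ is a Lebesgue density point. A smooth function that vanishes on $\mathcal C$ then has zero gradient there. By induction it vanishes there to infinite order.

In particular we may differentiate (5) in $I$. With $X=\nabla_Ip_0(\theta,I+\nabla_\theta u,\omega)$ and the new angles $\vartheta=\theta+\nabla_Iu$, this gives

$$
X\cdot\nabla_\theta=\Omega\cdot\nabla_\vartheta\quad\text{on }\mathcal C . \tag{6}
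$$

In the variables $(\vartheta,I)$, the Hamiltonian agrees with $F_0$ to infinite order on these tori, so their Lyapunov exponents vanish. For random fields and a uniformly random classical state with $\sum_k(1+s_z^k)=\varepsilon$, the probability of a positive exponent therefore tends to zero with $\varepsilon$.

## IV. Eigenstates

Call a label $n$ *regular* at $\omega$ if $(I_n,\omega)$ is within $N^{-1/2}$ of $\mathcal C$. Rounding $NI$ down, for $(I,\omega)\in\mathcal C$, shows that an expected fraction at least $1-\delta-o(1)$ of the labels lie even within $\sqrt d/N$ of $\mathcal C$.

**Lemma 2.** *Fix $\delta$ and $M$. For small $\varepsilon$ and large $N$ there is a real function $F$ on $\Delta\times Q$ with*

$$
\gamma:=\|F-\omega\cdot I\|_{C^2}\le C(\sqrt\varepsilon+1/N).
$$

*With $e_n=F(I_n,\omega)$, the regular labels have unit vectors $\psi_n$ satisfying*

$$
\|(K-e_n)\psi_n\|\le CN^{-M},\qquad \|(\hat n_a-n_a)\psi_n\|\le C(N\sqrt\varepsilon+1), \tag{7}
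$$

$$
|\langle\psi_m|b_k^\dagger b_k|\psi_n\rangle|\le C|n-m|^{-M}\qquad(m\ne n). \tag{8}
$$

*Proof.* Represent the Fock state $|n\rangle$ by $e^{in\cdot\theta}$. A word of order $m$ multiplies it by some $e^{ik\cdot\theta}$ with $|k|_1\le2m$, and by $2m$ factors $(I_a+j/N)^{1/2}$ with $I=I_n$ and $|j|\le m$. The terms of (3) with $m>\sqrt N$ have total norm $O(N^{-\infty})$, and we discard them.

For $I_n\in\Delta_{\eta/4}$, the remaining terms act as multiplication by a symbol $p(\theta,I_n,\omega)$, with $p\sim\sum_jN^{-j}p_j$. The expansion is uniform with all derivatives, because the terms of order $m$ and their derivatives are bounded by $C^m\varepsilon^{m-1}$ times a power of $m$. Cut $p$ off smoothly outside $\Delta_{\eta/2}$, and let $\hat p$ be the resulting operator on $\mathbb T^d$.

At $\zeta=(I_n,\omega)$ take

$$
\psi=\exp\Big(in\cdot\theta+iNu+\sum_{j=1}^MN^{1-j}u_j\Big).
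$$

The stationary-phase expansion for a pseudodifferential operator acting on a WKB state [16] reads

$$
\frac{\hat p\psi}{\psi}=p_0(\theta,I+\nabla_\theta u,\omega)+\sum_{j=1}^MN^{-j}\big(g_j-iX\cdot\nabla_\theta u_j\big)+O(N^{-M-1}). \tag{9}
$$

Here $g_j(\theta,\zeta)$ is smooth and is determined by the symbol and by $u,u_1,\dots,u_{j-1}$. Expand $g_j=\sum_kg_{j,k}(\zeta)e^{ik\cdot\vartheta}$ and define recursively

$$
F_j=g_{j,0},\qquad u_j=-\sum_{k\ne0}\chi\Big(\frac{|k|_1^{2d}\,k\cdot\Omega}{\kappa}\Big)\frac{g_{j,k}}{k\cdot\Omega}\,e^{ik\cdot\vartheta}.
$$

The smooth function $\chi$ vanishes near zero and equals one outside $(-1,1)$. The coefficients $g_{j,k}$ decay rapidly in $k$, so $u_j$ and $F_j$ have uniformly bounded derivatives on $\mathcal U$.

By (5) and (6), the coefficient of $N^{-j}$ in (9) equals $F_j$ on $\mathcal C$, for $0\le j\le M$. The difference vanishes there to infinite order, so it is $O(N^{-\infty})$ at a regular label.

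Integration by parts shows that the Fourier modes of $\psi$ outside $N\Delta_{\eta/2}$ have total norm $O(N^{-\infty})$. Removing them and normalizing gives $\psi_n$. Since $K$ is Hermitian, the quasi-energy $\sum_jN^{-j}F_j$ may be replaced by its real part. A cutoff that equals one near $\mathcal C$ interpolates between this function and $\omega\cdot I$, and defines $F$. This proves the first bound in (7). The second follows from $\hat n_a=-i\partial_{\theta_a}$.

The same expansion writes the matrix element in (8), up to $O(N^{-\infty})$, as the integral of $e^{i\Phi}$ against a uniformly smooth amplitude, where

$$
\Phi=(n-m)\cdot\theta+N\,[u(\theta,I_n,\omega)-u(\theta,I_m,\omega)].
$$

We have $|\nabla\Phi|\ge|n-m|/2$, and every derivative of $\Phi$ is $O(|n-m|)$. Repeated integration by parts gives (8). ∎

We call all $D$ numbers $e_n$, regular or not, the *model levels*.

**Lemma 3.** *If $\gamma\le1/2$, then for all $x>0$ and $0<\varrho\le2$,*

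$$
\frac1D\,\mathbb E\,\#\Big\{(n,m):\ 0<|I_n-I_m|\le\varrho,\ \ |e_n-e_m|\le\frac xD\Big\}\le Cx\varrho . \tag{10}
$$

*Proof.* With $v=I_n-I_m$, the bound on the mixed derivatives of $F$ gives

$$
|\nabla_\omega(e_n-e_m)-v|\le\gamma|v| . \tag{11}
$$

Integrating along lines parallel to $v$, we find that the pair is counted with probability at most $Cx/(D|v|)$. As $d\ge2$, the sum of $1/|v|$ over $m$ is at most $CN^d\varrho^{d-1}\le C'D\varrho$. ∎

We now match the model levels to the true ones, taking $M\ge d+3$. Call $n$ *isolated* if no other model level is within $1/(ND)$ of $e_n$. By (10), the expected fraction of labels that are not isolated is $O(1/N)$. Let $D'$ count the labels that are irregular or not isolated, so that $\mathbb ED'\le(\delta+o(1))D$.

Around each of the other $D-D'$ model levels, take the open interval of half-width $1/(2ND)$. These intervals are disjoint, and by (7) each contains an eigenvalue of $K$. There are only $D$ eigenvalues, so at most $D'$ intervals contain more than one. At least $D-2D'$ eigenvalues are therefore alone in their interval, and we call them *matched*.

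By (7) and the spectral theorem, a matched eigenvalue is within $CN^{-M}$ of $e_n$. Up to a phase, its eigenvector is within $CN^{d+1-M}$ of $\psi_n$. Moreover, all but $O(qD')$ blocks of $q+1$ consecutive eigenvalues are matched to consecutive model levels.

**Proof of part (a).** Apply Lemma 2 with a much smaller $\delta$ and a much larger $M$ than those in the theorem. For large $N$, the occupation bound follows from (7).

The spectrum of $K$ has bounded width, so all but a fraction $O(qN^{-1/4})$ of the blocks are shorter than $N^{1/4}/D$. By (10) with $\varrho=N^{-1/2}$, the short matched blocks containing two labels with $|n-m|\le\sqrt N$ have expected fraction $O(qN^{-1/4})$. In the other short matched blocks, (8) and $S_z^k=Nb_k^\dagger b_k-s$ give the bound on matrix elements.

Finitely many values of $N$ remain. For each of them $K_1$ has simple spectrum for almost every $\omega$. By (4), the eigenvectors tend to Fock states as $\varepsilon\to0$, so it suffices to decrease $\varepsilon_0$. ∎

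## V. Level statistics

### Absence of level repulsion

**Proof of part (b).** The spectrum of $K$ has width at least $2|J_{xy}|-O(\varepsilon)$. It is therefore enough to count its spacings below $x/D$. Apply Lemma 2 with $\delta=1/20$ and $M=d+3$, and fix $\varepsilon_0$ so that $\gamma\le1/2$ for large $N$.

Let $\mathcal A_n$ be the set of $\omega$ for which some label $m$ satisfies

$$
|e_n-e_m|\le A/D,\qquad |I_n-I_m|\ge\varrho,
$$

with both labels within $\sqrt d/N$ of $\mathcal C$. Take for $m$ the next model level above $e_n$. The first condition fails for a fraction $O(1/A)$ of the labels. By (10), the second fails for a further expected fraction $O(A\varrho)$. We can thus fix $A$, and then $\varrho$, so that $\sum_n|\mathcal A_n|\ge D|Q|/2$ for large $N$.

Let $\mathcal B_n$ be the set of $\omega$ for which $n$ is regular and another regular label has $|e_n-e_m|\le x/(2D)$. Take $\omega\in\mathcal A_n$, and consider the lines parallel to $I_n-I_m$ that pass within $1/D$ of $\omega$. By (11), the slope of $e_n-e_m$ along them lies between $\varrho/2$ and $3$. Each line therefore contains, within a distance $C/D$ of $\omega$, a segment of length $x/(3D)$ on which $|e_n-e_m|\le x/(2D)$. Both labels remain regular over this distance.

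So $\mathcal B_n$ fills a fraction at least $c_1x$ of the ball of radius $C/D$ around $\omega$. Integrating over $\omega\in\mathcal A_n$ gives $|\mathcal B_n|\ge c_1x|\mathcal A_n|$, and hence

$$
\frac1D\sum_n\mathbb P(\omega\in\mathcal B_n)\ge\frac{c_1x}2\qquad(N\ge N_1), \tag{12}
$$

with $c_1$ and $N_1$ independent of $x$. Any sequence of pairs $(s,N)$ with $s\to\infty$ has a subsequence of one of the following three kinds. It suffices to obtain $\liminf\mathcal P(x)\ge2cx$ along each.

*The number $N$ tends to infinity.* The isolated labels with $\omega\in\mathcal B_n$ give distinct eigenvalues of $K$, each an endpoint of a spacing at most $x/D$. A spacing has two endpoints, so the expected fraction of such spacings is at least $c_1x/4-O(1/N)$.

*The number $N\ge N_1$ is fixed.* By (4) the levels tend to $\omega\cdot I_n$. The derivation of (12) applies to $F=\omega\cdot I$, with $\mathcal C$ replaced by a fixed compact set of nearly full measure in the interior of $\Delta\times Q$. It gives the same lower bound.

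*The number $2\le N<N_1$ is fixed.* Since $2W>|J_z|$, the diagonal of $T$ is constant at some interior point of the disorder cube. There $\lambda_0+\lambda_d-\lambda_1-\lambda_{d-1}$ vanishes, and its derivative in $h_1$ is

$$
\frac4{L+1}\Big(\sin^2\frac{\pi}{L+1}-\sin^2\frac{2\pi}{L+1}\Big)\ne0 .
$$

Two levels of $K_1$ therefore cross transversally, and they lie within $x/(2D)$ of each other with probability at least $c_Nx$. Only finitely many $N$ are involved, and (4) completes the proof. ∎

### Poisson statistics

The constants $C$ in this subsection are absolute. The next lemma concerns point processes that are invariant under linear motions. In a fixed dimension these need not be Poisson or mixtures of Poisson processes [17], so near orthogonality of the velocities is essential. The second line in the lemma serves to control fluctuations between samples.

**Lemma 4.** *Consider a point process on two copies of the real line, whose points $x$ carry marks $w\in\mathbb R^d$. Assume:*

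1. *On line $i$ the intensity is $dx\,\nu_i(dw)$, where $\nu_i$ is a probability measure.*
2. *The second factorial moment measure is at most the product of the intensities.*
3. *For every $\xi\in\mathbb R^d$, the law is invariant under the simultaneous shifts $x\mapsto x+c_i\,\xi\cdot w$, where $c_1=1\ge c_2>0$.*

*Put*

$$
\beta=\sum_i\int(|w|^2-1)^2d\nu_i+\sum_{i,j}\iint(w\cdot w')^2\,d\nu_i\,d\nu_j .
$$

*For $\ell,R\ge2$, the pair of configurations of positions in $[-\ell,\ell]$ is within total variation distance*

$$
\tau=C\ell\big(R\sqrt\beta+R^{-1/2}+\ell/R+e^{-\ell^2/16}\big)
$$

*of a pair whose first member is a unit Poisson process independent of the second. The corresponding statement holds for a single line.*

*Proof.* We may assume $\beta\le1$. Apply the shift with an independent Gaussian $\xi$ of covariance $R^2\mathbb 1$, which preserves the law. Marks with $|w|^2>2$ have $\nu_i$-measure at most $\beta$. The expected number of points that enter the window from $|x|>\ell R$ is therefore at most $C\ell(\beta+e^{-\ell^2/16})$, and we discard these starting points.

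Let $G$ be the Gram matrix of the marks of the remaining points. Assumptions 1 and 2 give

$$
\mathbb E\|G-\mathbb 1\|_{\rm F}^2\le(2\ell R+4\ell^2R^2)\beta .
$$

Centered Gaussian vectors with covariances $G$ and $\mathbb 1$ are within $\frac32\|G-\mathbb 1\|_{\rm F}$ in total variation [18, Theorem 1.1]. At a cost $C\ell R\sqrt\beta$, we may thus replace the numbers $\xi\cdot w$ by independent Gaussians of variance $R^2$, with density $\phi_R$.

Condition on the starting points. A point $x_j$ of the first line lands in the window with probability $\pi_j\le\ell/R$. By Le Cam's inequality [19], the resulting configuration is within $\sum_j\pi_j^2$ of a Poisson process with intensity $\Lambda(x)=\sum_j\phi_R(x-x_j)$. The mean of this error is at most $2\ell^2/R$.

In the window, assumptions 1 and 2 give

$$
|\mathbb E\Lambda-1|\le2e^{-\ell^2/8},\qquad \operatorname{Var}\Lambda\le\int\phi_R^2\le1/R .
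$$

Replacing $\Lambda$ by $1$ costs at most $\int_{-\ell}^\ell|\Lambda-1|$, whose mean is at most $2\ell(R^{-1/2}+2e^{-\ell^2/8})$. The first configuration is now independent of the starting points and of the displacements on the second line. ∎

**Proof of part (c).** We may assume that $L$ is large. Take any sequence with $N\to\infty$ and $\varepsilon\to0$. It suffices to bound the upper limit of $\mathbb E\bar Y^2$, where $\bar Y=\langle f(r)\rangle-f_{\rm P}$. Let $\delta\to0$ so slowly that $\gamma\to0$ and the matching errors remain $o(1/(ND))$. By Sec. IV, we may then compute $\bar Y$ from the model levels.

*Step 1: the local process.* For $I$ uniform in $\Delta$, let $\rho$ be the density of $\omega\cdot I$ and $\sigma$ its standard deviation. Let $\nu_y$ be the law of $I$ given $\omega\cdot I=y$.

We use the fact that an isotropic log-concave density in one or two dimensions is bounded by $Ce^{-|z|/C}$ [20, Theorem 2(a)]. It implies that the interval $\mathcal G=\{y:\sigma\rho(y)\ge1/L\}$ carries all but $C\ln L/L$ of the mass of $\rho$.

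Given $\omega$, draw $y_1,y_2$ independently from $\rho$ conditioned on $\mathcal G$. On line $i$, place the points

$$
x_n=D\rho(y_i)(e_n-y_i)
$$

with marks $I_n$. We compute their moments before multiplying by the continuous factor $\rho(y_i)$. Below, $dI$ is the uniform probability measure and $g$ is a continuous test function of compact support. Riemann sums give, for each $\omega$,

$$
\sum_n\int g\big(y,D(e_n-y),I_n\big)\,dy\ \to\ \int\rho(y)\,g(y,x,I)\,dx\,\nu_y(dI)\,dy . \tag{13}
$$

For pairs on the same line we also integrate over $\omega$. By (10), the pairs with $|v|=|I_n-I_m|\le\varrho$ contribute $O(\varrho)$. For the others, write $\omega=\omega_\perp+tv/|v|$ with $\omega_\perp\cdot v=0$. By (11), the map

$$
(y,t)\mapsto\big(D(e_n-y),\,D(e_m-y)\big)
$$

is injective, with Jacobian $D^2|v|(1+O(\gamma))$. On the support of the test function, $t=o(1)$ and $y=\omega_\perp\cdot I_n+o(1)$. Letting $\varrho\to0$ last, the sum over $n\ne m$ tends to

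$$
\int g\,\frac{d\omega_\perp\,dI\,dI'}{|I-I'|}\,dx\,dx'=\int\rho(y)^2\,g\;\nu_y(dI)\,\nu_y(dI')\,dx\,dx'\,dy\,d\omega . \tag{14}
$$

The equality is the coarea formula. Pairs on different lines factorize, because $y_1$ and $y_2$ are independent given $\omega$.

Counts in bounded windows have bounded second moments by (10). Along a subsequence, the two processes therefore converge in law jointly with $(\omega,y_1,y_2)$, and their first moments converge too. Conditionally on almost every $(\omega,y_1,y_2)$, the limit satisfies assumption 1 by (13). It satisfies assumption 2 by (14) and Fatou's lemma.

The translation $\omega\mapsto\omega+\xi/D$, $y_i\mapsto y_i-t/D$ changes the law of $(\omega,y_1,y_2)$ by $o(1)$ in total variation. It moves $x_n$ by $\rho(y_i)(t+\xi\cdot I_n)+o(1)$. The conditional limit law is thus invariant under these shifts, first for rational $t,\xi$ and then for all by continuity. Number the lines so that $\rho(y_1)\ge\rho(y_2)$. Assumption 3 then holds for any mark that is an affine function of $I$.

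*Step 2: the marks.* Choose $w$ affine in $I$ so that $\sqrt d\,w$ has mean zero and identity covariance under $dI$. The moments of the uniform law on the simplex give

$$
|w|^2=\frac{L(L+1)}{L-1}\Big(\sum_{a=0}^dI_a^2-\frac1L\Big),\qquad \operatorname{Var}|w|^2=\frac{4L^2}{(L-1)(L+2)(L+3)}\le\frac4L .
$$

Fixing $y\in\mathcal G$ fixes one coordinate of $\sqrt d\,w$ at a value where its density is at least $1/L$. That value is $O(\ln L)$. By the two-dimensional log-concave bound, every orthogonal coordinate has conditional density at most $CLe^{-|z|/C}$, and hence conditional second moment at most $C\ln^2L$.

The matrix $\Sigma_y=\int ww^{\mathsf T}d\nu_y$ therefore has norm at most $C\ln^2L/d$. The double integrals in $\beta$ equal $\operatorname{Tr}\Sigma_{y_i}\Sigma_{y_j}$, so $\mathbb E\beta\le C\ln^4L/L$. With $\ell=\ln L$ and $R=L^{1/3}$, Lemma 4 gives

$$
\mathbb E\tau\le C\ell^3L^{-1/6}. \tag{15}
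$$

*Step 3: the spacing ratios.* Let $\mathcal N_i$ be the number of points of line $i$ in $[0,1]$, and let $Y_i$ be the sum of $f(r)-f_{\rm P}$ over them. A model level in the interior of $\mathcal G$ is counted with probability $(1+o(1))/(D\int_{\mathcal G}\rho)$. Hence

$$
\mathbb E[Y_i\,|\,\omega]=\bar Y+O(\ell/L)+o(1). \tag{16}
$$

Let $\mathcal E_i$ be the event that $\mathcal N_i\le\ell$ and that both $(-\ell,0)$ and $(1,\ell)$ contain a point. The variable $\hat Y_i=Y_i\mathbf 1_{\mathcal E_i}$ depends only on the window and is bounded by $\ell$. It is almost surely continuous at the limit configuration, which has no coincident positions by assumption 2.

For a Poisson process, $\mathbb EY=0$ and $\mathbb E[\mathcal N\mathbf 1_{\mathcal E^c}]\le C/L$. For our process, $\mathbb E\mathcal N_i\to1$. Lemma 4, applied to each line alone and then to both, gives

$$
\limsup\mathbb E|Y_i-\hat Y_i|\le1-\lim\mathbb E[\mathcal N_i\mathbf 1_{\mathcal E_i}]\le\ell\,\mathbb E\tau+C/L,
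$$

$$
\lim\mathbb E\hat Y_1\hat Y_2\le2\ell^2\,\mathbb E\tau+C\ell/L .
$$

Return to the original numbering, in which the lines are independent given $\omega$. Then $U=\mathbb E[\hat Y_1|\omega]$ has $\mathbb EU^2=\mathbb E\hat Y_1\hat Y_2$. Since $|\bar Y|\le1$, we have $\bar Y^2\le U^2+2|\bar Y-U|$. Together with (15) and (16), this yields

$$
\limsup\mathbb E\bar Y^2\le CL^{-1/6}\ln^5L\le C'L^{-1/7}.
$$

The constant does not depend on the chart. Averaging over charts that cover all but $1/L$ of the disorder completes the proof. ∎

## VI. Limits to enhancing quantum chaos

The first modification in the preprint of Ref. [4] adds $\sum_k[\alpha(Z^k-z_s)^2+\mu(Z^k-z_s)^3]$, with constants $\alpha,\mu$ and $z_s=\sqrt{s/(s+1)}$. The terms linear in $Z^k$ sum to a function of $N$, and what remains has orders two and three. The second modification also adds

$$
J_{xy}\sum_k\sum_{m=2}^{s}\big[(\mathcal S_+^k)^m(\mathcal S_-^{k+1})^m+\text{h.c.}\big].
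$$

Both have the form (2) with $B$ independent of $s$. By parts (a) and (b), both lose their ergodic eigenstates and their level repulsion at $N=3$ as $s$ grows.

The loss also shows in the kurtosis. Fix $N$ and let $s\to\infty$. For almost every $h$ the eigenstates tend to Fock states, and $O=S_z^k$ connects each of these to at most $N(L-1)$ others. These elements do not all vanish, since no mode is confined to one site. Averaging over all pairs of distinct eigenstates, the Cauchy–Schwarz inequality gives

$$
\lim_{s\to\infty}\frac{\langle|O_{\alpha\alpha'}|^4\rangle}{\langle|O_{\alpha\alpha'}|^2\rangle^2}\ge\frac{D-1}{N(L-1)} .
$$

For $N=3$ the right side is $(L^2+4L+6)/18$, whereas a real Gaussian distribution gives $3$.

Finally, suppose that $V$ is multiplied by a factor $\Gamma\ge1$. Equation (3) then holds with $\varepsilon=\Gamma N/s$, so parts (a) and (c) hold whenever $\Gamma N\le\varepsilon_0s$. Ergodic eigenstates with three excitations thus require $\Gamma$ to be at least of order $s$, which is incompatible with a classical normalization.

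## VII. Discussion

We have proved that in a disordered chain of fixed length, the number of excitations needed for quantum chaos grows at least in proportion to the spin. No term of the form (2) changes this. Slow clusters play no part in the proof: the magnons become free as $N/s\to0$, and KAM tori preserve their quantum numbers at small finite $N/s$. The same tori fill most of the classical phase space, so the classical and quantum descriptions agree in this regime. A common deflection $\delta\theta$ of the classical spins corresponds to $N=sL(1-\cos\delta\theta)$, which grows with $s$.

The theorem is asymptotic, and we have not estimated how $\varepsilon_0$ and $N_0$ depend on $L$. It therefore does not contradict the data of Ref. [4] at $s\le4$, only their extension to large spin. Part (c) requires many excitations and is informative only for long chains. Some deviation from the Poisson law at fixed $L$ is expected, because the allowed range includes harmonic oscillators, whose statistics are exceptional [2,13]. We have not shown that random-matrix statistics set in once $N/s$ is large enough.
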